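\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\rg}[1]{\mathsf{#1}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb F}
\newcommand{\Had}{\mathrm H}
\newcommand{\CZ}{\mathrm{CZ}}
\newcommand{\QMA}{\mathsf{QMA}}
\newcommand{\AM}{\mathsf{AM}}
\newcommand{\PH}{\mathsf{PH}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\QIOP}{\mathsf{QIOP}}
\newcommand{\SQIOP}{\mathsf{SQIOP}}

\title{Three-Query Quantum Interactive Oracle Proofs for PSPACE}
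\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quantum interactive oracle proof (qIOP) is a quantum interactive proof whose verifier touches only a few of the qubits it receives. Sun and Vidick introduced the model and constructed qIOPs for $\QMA$. We determine its exact power.
\begin{itemize}
\item Every problem in $\PSPACE$ has a public-coin qIOP with five messages, polynomial communication, perfect completeness and a constant gap. The verifier measures three qubits, and otherwise only stores and returns qubits. Three messages suffice if it may choose which qubits to return. For $\QMA$, the honest prover can be made efficient at the cost of an exponentially small completeness error.
\item Strong qIOPs, whose verifier returns each message at once, are more limited. With constantly many messages and queries and polynomial communication, they decide only problems in the counting hierarchy. For the kind of strong verifier used by Sun and Vidick, they decide exactly $\AM$.
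\end{itemize}
Whether $\QMA$ has a strong qIOP with polynomial communication and some other kind of verifier remains open.
\end{abstract}

\section{Introduction}

By the PCP theorem \cite{AS98,ALM98}, a verifier for $\mathsf{NP}$ needs to read only three bits of a proof. The quantum PCP conjecture \cite{AAV13} asks for an analogue for $\QMA$.

Sun and Vidick \cite{SV26a} proposed an interactive relaxation, the quantum interactive oracle proof, and gave two constructions for $\QMA$ with constantly many messages and queries. In the first, the communication is polynomial, but the verifier prepares and measures polynomially many qubits. In the second, the verifier acts on constantly many qubits, but the communication is exponential. Their sequel \cite{SV26b} achieves polynomial communication with polylogarithmically many rounds and measured qubits. As they point out, good quantum locally testable codes make both numbers constant, and such codes have since been constructed \cite{GJ26,BLN26,CHLT26}.

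These results all concern $\QMA$. We show that every quantum interactive proof can be replaced by one with five messages and three single-qubit measurements. The classical counterpart of this model decides only $\AM$.

\subsection{The model}

In a qIOP, the \emph{length} is the number of qubits sent by the prover, and the \emph{query complexity} is the number of them on which the verifier acts. There are three variants \cite{SV26a}.
\begin{itemize}
\item A \emph{general} verifier may send arbitrary quantum states.
\item A \emph{restricted} verifier sends only classical strings and qubits that it received earlier. It may store these qubits for several rounds, and it returns them on a fixed schedule.
\item A \emph{strong} verifier is a restricted verifier that returns each message in its next turn.
\end{itemize}
We speak of \emph{adaptive returns} when a restricted verifier may use its coins to choose what to return, an option mentioned in \cite{SV26b}.

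\subsection{Main results}

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]\label{inf:main}
Every problem in $\PSPACE$ has a public-coin restricted qIOP with five messages, polynomial length, three queries, perfect completeness and a constant gap. With adaptive returns, three messages suffice.
\end{theorem}

No larger class is possible, because $\mathsf{QIP}=\PSPACE$ \cite{JJUW11}. Two queries suffice without perfect completeness, and $O(t)$ queries give soundness error $2^{-t}$ (Remark~\ref{rem:variants}).

\begin{theorem}[Informal version of Theorem~\ref{thm:qma}]\label{inf:qma}
For $\QMA$, the same holds with completeness $1-2^{-n}$ and an honest prover that runs in polynomial time given copies of the witness.
\end{theorem}

\begin{center}\small
\begin{tabular}{llllll}
\hline
 & Class & Verifier & Messages & Length & Queries\\ \hline
\cite{SV26a}, first theorem & $\QMA$ & general & $O(1)$ & poly & $O(1)$\\
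\cite{SV26a}, second theorem & $\QMA$ & strong & $O(1)$ & exp & $O(1)$\\
\cite{SV26b} & $\QMA$ & restricted, private coins & polylog & poly & polylog\\
\cite{SV26b} with \cite{GJ26} & $\QMA$ & restricted, private coins & $O(1)$ & poly & $O(1)$\\
Theorem~\ref{inf:main} & $\PSPACE$ & restricted, public coins & $5$ & poly & $3$\\ \hline
\end{tabular}
\end{center}

Our verifier stores qubits, so it is not strong. The third result describes what happens without storage.

\begin{theorem}[Informal version of Theorems~\ref{thm:ch}, \ref{thm:am} and \ref{thm:ham}]\label{inf:strong}
Consider strong qIOPs with polynomial length and constantly many messages and queries.
\begin{enumerate}
\item They decide only problems in the counting hierarchy $\CH$.
\item If the verifier is classical apart from $O(\log n)$ private qubits, and its queries are diagonal in the standard basis, they decide exactly $\AM$.
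\item If the verifier sends public coins and is otherwise unitary on $O(\log n)$ private qubits, the problem reduces to estimating the top eigenvalue of an $O(\log n)$-local Hamiltonian of norm at most one, to constant precision. The reduction uses random bits and universally quantified bits.
\end{enumerate}
\end{theorem}

By the first item, storage is necessary in Theorem~\ref{inf:main} unless $\PSPACE=\CH$. So is a third message, since a two-message restricted qIOP is strong. The strong verifier of \cite{SV26a} is of the kind in the second item. Its exponential length therefore cannot be made polynomial, by any verifier of that kind, unless $\QMA\subseteq\AM$.

\subsection{Open questions}

We do not settle the following question of \cite{SV26a} for arbitrary verifiers.

\begin{question}
Does $\QMA$ have a strong qIOP with polynomial length and constantly many messages and queries?
\end{question}

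A negative answer would refute the quantum PCP conjecture, since a quantum PCP is a one-message strong qIOP. A positive answer with a verifier as in the third item would put that constant-precision Hamiltonian problem outside $\PH$, unless $\QMA\subseteq\PH$. This would be a weak form of the conjecture.

\begin{question}
Do three messages suffice in Theorem~\ref{inf:main} with a fixed schedule of returns?
\end{question}

\subsection{Related works}

\paragraph{Classical IOPs.}
With polynomially many rounds, constantly many queries suffice for $\PSPACE$ \cite{CFLS97}. With constantly many rounds, classical interactive proofs decide only $\AM$, even without a query bound \cite{GS86,BM88}.

\paragraph{Quantum IOPs.}
We take from \cite{SV26a,SV26b} the idea of certifying measurement outcomes by a PCP of proximity. We take from \cite{SV26b} its combination with a CSS code and a two-basis test. Our way of obtaining the outcomes is different and needs no local testability. The possibility of a public-coin protocol was raised in \cite{SV26b}. Chiesa and Hu \cite{CH26} compile qIOPs into succinct arguments. They also cite a construction with superposition queries, which we have not seen.

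\paragraph{Two-basis Hamiltonians.}
The clock and gate set of Section~\ref{sec:two} follow Ma and Natarajan \cite{MN25}, and \cite{SV26b} report finding the same reduction independently. We include a proof because we need closeness to a history state, and not only an energy bound. An amplification that preserves the two bases appears in \cite{SV26b}, where it is credited to Anshu.

\paragraph{Other ingredients.}
A one-time-padded witness with committed keys is used in \cite{BJSW16}. Treating the syndromes of a CSS code as classical data follows \cite{SP00}. The Close Images problem, and the use of a control qubit to compare two outputs, come from \cite{KW00,RW05}.

\section{Technical Overview}

\subsection{Letting the prover see a measurement}

Suppose the verifier holds a state $\ket\psi$ encoded in a CSS code, and wants to check a predicate of its outcome in basis $Z$ or $X$. A PCP of proximity does this with three queries, provided the prover knows the outcome. But the prover must not be able to change the state after learning the basis.

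We have the prover send the first three registers of
\[
2^{-N}\sum_{a_Z,a_X\in\F_2^N}X(a_Z)Z(a_X)\ket\psi_{\rg A}\otimes\ket{a_Z}_{\rg K_Z}\ket{a_X}_{\rg K_X}\otimes\ket{a_Z,a_X}_{\rg P}.
\]
To measure in basis $Z$, the verifier needs only $\rg A$ and $\rg K_Z$, so it returns $\rg K_X$. The prover now holds every copy of $a_X$. It erases one and measures the other in the Hadamard basis. This measures $\rg A$ in basis $Z$ and tells the prover the outcome. Basis $X$ is symmetric.

The verifier held both keys before it chose the basis, so both outcomes refer to a single state. To obtain a fixed schedule, the verifier asks for a copy of the key that it needs, spot-checks the copy, and returns both originals.

\subsection{From QMA to PSPACE}

It is $\PSPACE$-complete to decide whether two channels $Q_0,Q_1$ have a common output. The prover sends one unencoded qubit $\beta$ and an encoded history of a run of $Q_\beta$, which the measurements above can check. In a third test, the verifier keeps the output and releases everything else by returning its keys. The prover must then predict a Hadamard measurement of the unencoded qubit. It can do so when the output is independent of $\beta$, and it cannot when the output reveals $\beta$.

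\subsection{Strong quantum IOPs}

A strong verifier acts on each message by a combination of Pauli operators of weight at most $q$. It therefore sees the prover only through a Gram matrix of polynomial size. For diagonal queries, Carath\'eodory's theorem realizes this matrix with polynomially many classical strings, and a classical verifier can simulate the whole interaction.

\section{Organization}

Sections~\ref{sec:prelim} and~\ref{sec:model} collect known tools and define the model. Section~\ref{sec:two} reduces $\PSPACE$ and $\QMA$ to tests in two bases. Section~\ref{sec:protocol} gives the protocol, and Section~\ref{sec:strong} treats strong qIOPs.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
Registers are written in sans serif. Basis $Z$ is the standard basis and basis $X$ is the Hadamard basis. For $a\in\F_2^N$ we write $X(a)=\bigotimes_jX^{a_j}$ and $Z(a)=\bigotimes_jZ^{a_j}$, and $|a|$ is the Hamming weight. The Hadamard gate is $\Had$, and $\mathrm S=\mathrm{diag}(1,i)$. Complexity classes are classes of promise problems.

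\paragraph{Standard facts.}
\begin{itemize}
\item[(F1)] If two unit vectors have marginals $\rho,\rho'$ on a register, then an isometry on the other registers brings the first within distance $\|\rho-\rho'\|_1^{1/2}$ of the second. This is Uhlmann's theorem with the Fuchs--van de Graaf inequality.
\item[(F2)] Projectors $P,Q$, not both zero, satisfy $\|P+Q\|=1+\|PQ\|$.
\item[(F3)] If $\Pi\ne0$ is a projector and $\tr(\Pi\rho)\ge1-\eps$, then some state $\rho'$ supported on $\Pi$ has $\|\rho-\rho'\|_1\le2\sqrt\eps$.
\item[(F4)] Anticommuting Hermitian unitaries $A,B$ satisfy $\langle A\rangle^2+\langle B\rangle^2\le1$ in every state.
\end{itemize}

\subsection{Probabilistically checkable proofs of proximity}

\begin{theorem}[\cite{BGH06,Din07}]\label{thm:pcpp}
For every $\alpha>0$ there are $\kappa>0$ and a polynomial-time map from Boolean circuits $C$ to 3-CNF formulas $\Phi(w,\pi)$ with the following properties.
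\begin{enumerate}
\item If $C(w)=1$, then a $\pi$ with $\Phi(w,\pi)=1$ can be computed in polynomial time.
\item If $w$ differs from every satisfying input of $C$ in more than an $\alpha$ fraction of positions, then for every $\pi$ at least a $\kappa$ fraction of the clauses are violated.
\end{enumerate}
\end{theorem}

\subsection{The Close Images problem}

A unitary circuit defines a channel once we designate ancilla wires, initialized to $\ket0$, and output wires.

\begin{theorem}[\cite{Wat03,KW00,RW05}]\label{thm:ci}
For every problem in $\PSPACE$ there is a polynomial-time map from instances to pairs of circuits over $\{\Had,\mathrm{Toffoli},\mathrm S\}$ whose channels $Q_0,Q_1$ satisfy the following. On yes-instances, $Q_0(\xi_0)=Q_1(\xi_1)$ for some states $\xi_0,\xi_1$. On no-instances, $\|Q_0(\xi_0)-Q_1(\xi_1)\|_1\ge1.9$ for all states $\xi_0,\xi_1$.
\end{theorem}

This restates the existence of three-message quantum interactive proofs over these gates with perfect completeness and soundness $1/400$. The channel $Q_0$ runs the verifier's first circuit, $Q_1$ runs its second circuit backwards from acceptance, and both output its private register. The best acceptance probability is the largest squared fidelity between two outputs.

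\subsection{CSS codes with a one-time pad}

Good binary CSS codes can be constructed in polynomial time \cite{LZ22}. Thus there is a constant $\delta\in(0,1)$ such that any number of qubits, padded to a suitable $k$, can be encoded into $N=\poly(k)$ qubits with distance greater than $6\delta N$.

We use the following standard description of such a code. A CNOT circuit identifies the $N$-qubit register $\rg A$ with $\rg L\rg S_Z\rg S_X$, where $\rg L$ has $k$ qubits. Encoding sets $\rg S_Z$ to $\ket{0\cdots0}$ and $\rg S_X$ to $\ket{{+}\cdots{+}}$. For $c\in\{Z,X\}$ there are surjective linear maps $\ell_c,\sigma_c$ such that, if measuring $\rg A$ in basis $c$ gives $y$, then measuring $\rg L$ and $\rg S_c$ in basis $c$ gives $\ell_c(y)$ and $\sigma_c(y)$. The distance bound says that
\begin{equation}\label{eq:dist}
\sigma_c(e)=0\ \text{ and }\ |e|\le6\delta N\quad\Longrightarrow\quad\ell_c(e)=0.
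\end{equation}

For a syndrome $s$ and a key $a\in\F_2^N$, fix a vector $e_c(s,a)$ of least weight with $\sigma_c(e_c(s,a))=s+\sigma_c(a)$. Put
\[
f_c(s,a)=\ell_c\bigl(a+e_c(s,a)\bigr).
\]
Call $(s,a)$ \emph{$c$-close} if $|e_c(s,a)|\le2\delta N$.

\begin{lemma}\label{lem:frame}
\begin{enumerate}
\item If $\sigma_c(z)=0$ and $|y+a+z|\le2\delta N$, then $(\sigma_c(y),a)$ is $c$-close and $\ell_c(y)+f_c(\sigma_c(y),a)=\ell_c(z)$.
\item If $(s,a)$ is $c$-close and $|a+a'|\le\delta N$, then $f_c(s,a')=f_c(s,a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first claim, $y+a+z$ is a candidate for $e=e_c(\sigma_c(y),a)$, so $|e|\le2\delta N$. Apply \eqref{eq:dist} to $y+a+z+e$. For the second, $e_c(s,a)+a+a'$ has weight at most $3\delta N$ and is a candidate for $e_c(s,a')$. Apply \eqref{eq:dist} to the sum of these two vectors.
\end{proof}

\begin{definition}[Decoding channel]\label{def:dec}
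The channel $\mathbb D$ takes $\rg A$ and two $N$-qubit key registers $\rg K_Z,\rg K_X$. For each $c$, it measures $\rg K_c$ in the standard basis to get $a_c$, and $\rg S_c$ in basis $c$ to get $s_c$. It then applies $X(f_Z(s_Z,a_Z))\,Z(f_X(s_X,a_X))$ to $\rg L$ and outputs $\rg L$.
\end{definition}

We use $\mathbb D$ only in the analysis. On any input, measuring its output in basis $c$ is equivalent to measuring $\rg A$ in basis $c$ to get $y$, measuring $\rg K_c$ in the standard basis to get $a$, and reporting
\begin{equation}\label{eq:meas}
\ell_c(y)+f_c(\sigma_c(y),a).
\end{equation}

\section{Formulation of Quantum Interactive Oracle Proofs}\label{sec:model}

\begin{definition}[Following \cite{SV26a}]
A qIOP is a quantum interactive proof whose polynomial-time verifier keeps the prover's qubits apart from its own private register. In each turn, the verifier acts on its private register and measures it to select positions among the prover's qubits that it holds. It then applies a channel to the selected qubits and the private register. The query complexity is the largest total number of positions selected in an execution.

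The qIOP is \emph{restricted} if each verifier message consists of a classical string and a predetermined subregister of the prover's earlier messages. It has \emph{adaptive returns} if this subregister may depend on the string. It is \emph{strong} if the subregister is always the whole of the prover's last message. It is \emph{public-coin} if each string consists of all coins tossed in that turn.
\end{definition}

A qIOP decides a problem if there are constants $\omega_{\rm yes}>\omega_{\rm no}$ such that the best acceptance probability is at least $\omega_{\rm yes}$ on yes-instances and at most $\omega_{\rm no}$ on no-instances. Provers are unbounded. We write $\QIOP(r,l,q)$ for the problems decided by restricted qIOPs with $r$ messages, length $l$ and $q$ queries. We write $\QIOP^{\rm ad}(r,l,q)$ for adaptive returns and $\SQIOP(r,l,q)$ for strong qIOPs.

The formal definition in \cite{SV26a} counts queries by adding up the worst case of each turn. Remark~\ref{rem:count} shows that our characterization of $\PSPACE$ also holds under that count.

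\section{Two-Basis Tests}\label{sec:two}

\begin{definition}
A \emph{two-basis instance} is a pair of Boolean circuits $F_Z,F_X$ on $1+2k$ bits. It defines two tests on a qubit $\rg B$ and two $k$-qubit registers $\rg L_1,\rg L_2$. \emph{Test $c$} measures $\rg B$ in the standard basis and $\rg L_1\rg L_2$ in basis $c$, and passes if $F_c$ accepts the outcome. A state is \emph{admissible} if it fails each test with probability at most $\eps_0=10^{-3}$.
\end{definition}

\begin{proposition}\label{prop:pspace}
For every problem in $\PSPACE$ there is a polynomial-time map to two-basis instances with the following properties.
\begin{enumerate}
\item On yes-instances, some state $\frac12\sum_{\beta}\ket\beta\bra\beta_{\rg B}\otimes\rho_\beta$ passes both tests with certainty, where $\rho_0$ and $\rho_1$ have the same marginal on $\rg L_2$.
\item On no-instances, there is a Hermitian $M$ on $\rg L_2$ with $\|M\|\le1$ such that $\tr(\rho\,(Z_{\rg B}\otimes M))\ge1/2$ for every admissible $\rho$.
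\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:qma}
For every problem in $\QMA$ there is a polynomial-time map to two-basis instances with the following properties. On yes-instances, a state that has $\rg B$ in $\ket0$ and fails each test with probability at most $2^{-n}$ can be prepared in polynomial time from copies of the witness. On no-instances, no state is admissible.
\end{proposition}

Adding qubits that the tests ignore preserves both statements. We may therefore pad $\rg L_1,\rg L_2$ to any common size.

\subsection{Testing history states}

A \emph{program} consists of data wires, some designated as ancillas, and gates $R_1,\dots,R_T$, where $T\ge3$ is odd. Each $R_t$ is a Hermitian unitary on at most three wires. It is diagonal in basis $X$ for odd $t$, and in basis $Z$ for even $t$. The \emph{history state} of an input $\ket\psi$ is obtained from
\[
\frac1{\sqrt{T+1}}\sum_{t=0}^T\ket{1^t0^{T-t}}\otimes R_t\cdots R_1\bigl(\ket\psi\ket{0\cdots0}\bigr)
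\]
by applying $\Had$ to the even-numbered clock qubits. Let $\Pi$ project onto the subspace of history states, and put $m=10T^3$.

\begin{lemma}[After \cite{MN25}]\label{lem:gap}
There are projectors $P_Z,P_X\succeq\Pi$ such that $P_c$ is diagonal in basis $c$, its diagonal is computable in polynomial time, and
\[
(I-P_Z)+(I-P_X)\succeq(I-\Pi)/m .
\]
\end{lemma}

\begin{proof}
We describe everything before the Hadamard gates are applied to the clock. Write $s\in\{0,1\}^T$ for a clock string, with $s_0=1$ and $s_{T+1}=0$. Let brackets denote the projector onto the basis states that satisfy a condition. Consider $2T-1$ projectors of three kinds:
\begin{gather*}
[s_1=0,\ \text{some ancilla is }1],\qquad [s_t=0,\ s_{t+2}=1]\quad(1\le t\le T-2),\\
[s_{t-1}=1,\ s_{t+1}=0]\cdot\tfrac12(I-X_t\otimes R_t)\quad(1\le t\le T).
\end{gather*}
They all annihilate history states. After the Hadamard gates, the first kind, the second kind for odd $t$, and the third kind for even $t$ are diagonal in basis $Z$. The others are diagonal in basis $X$. Let $P_c$ project onto the common kernel of the group that is diagonal in basis $c$.

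Take a vector $\phi=\sum_s\ket s\otimes\phi_s$. Let $E_1,E_2,E_3$ be its total energies under the three kinds of projector, and let $E$ be their sum. Then $E\le2T\bra\phi(2I-P_Z-P_X)\ket\phi$, so it suffices to show that $\|(I-\Pi)\phi\|^2\le5T^2E$.

Join $s$ and $s'$ by an edge if they differ only at a position $t$ with $s_{t-1}=1$ and $s_{t+1}=0$. Then
\[
2E_3=\sum_{\text{edges}}\|\phi_{s'}-R_t\phi_s\|^2 .
\]
Call $s$ \emph{legal} if it has the form $1^t0^{T-t}$. Call it \emph{flagged} if $s_t=0$ and $s_{t+2}=1$ for some $t$. Flagged strings carry total weight at most $E_2$.

Suppose $s$ is neither legal nor flagged. Let $i$ be the position of its first zero and $j$ that of its last one, so that $i<j$. Every zero of $s$ forces a zero two places later. Hence $j-i$ is odd, $s_{i+1}=1$ and $s_{j-1}=0$. Since $T$ is odd, either $i>1$ or $j<T$. Flipping position $i-1$ in the first case, or $j+1$ in the second, follows an edge to a flagged string $s'$. We have $\|\phi_s\|^2\le2\|\phi_{s'}\|^2+2\|\phi_{s'}-R_t\phi_s\|^2$. Each flagged string is used at most $T$ times and each edge at most once. So the illegal strings carry total weight at most $(2T+1)E_2+4E_3\le3TE$.

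Now let $\chi$ be the part of $\phi_{0^T}$ in which all ancillas are zero, so that $\|\phi_{0^T}-\chi\|^2\le E_1$. The triangle and Cauchy--Schwarz inequalities along the path of legal strings give
\[
\|\phi_{1^t0^{T-t}}-R_t\cdots R_1\chi\|^2\le(T+1)(E_1+2E_3)\le2(T+1)E .
\]
Summing over $t$ and adding the illegal weight gives $\|(I-\Pi)\phi\|^2\le(2(T+1)^2+3T)E\le5T^2E$.
\end{proof}

\begin{lemma}[Amplification]\label{lem:amp}
Let $\rho$ be any state on $m$ copies of the clock and data. Put $\eps=\tr(\rho\,(2I-P_Z^{\otimes m}-P_X^{\otimes m}))$, and let $\rho^{\rm av}$ be the average of the $m$ one-copy marginals. Then some mixture $\rho'$ of history states has $\|\rho^{\rm av}-\rho'\|_1\le2\sqrt{2\eps}$.
\end{lemma}

\begin{proof}
The projectors $P'_c=P_c-\Pi$ satisfy $\|P'_Z+P'_X\|\le2-1/m$ by Lemma~\ref{lem:gap}. By (F2), $\|P'_ZP'_X\|\le1-1/m$.

Decompose the space according to which copies lie in the range of $I-\Pi$. On a summand with $j$ such copies, $P_c^{\otimes m}$ acts as $(P'_c)^{\otimes j}$ tensored with the identity. By (F2), on this summand,
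\[
2I-P_Z^{\otimes m}-P_X^{\otimes m}\succeq1-(1-1/m)^j\ge\frac j{2m}.
\]
The last step uses concavity in $j\in[0,m]$. Taking expectations gives $\tr(\rho^{\rm av}(I-\Pi))\le2\eps$, and (F3) finishes the proof.
\end{proof}

\subsection{From circuits to programs}\label{sec:compile}

Let $U$ be a circuit over $\{\Had,\mathrm{Toffoli},\mathrm S\}$. Add an input qubit $\rg E$, and replace each $\mathrm S$ gate by a controlled-$XZ$ from its wire to $\rg E$. Let $\eta_\pm$ be the eigenprojectors of $XZ$ for the eigenvalues $\pm i$. The new circuit equals
\begin{equation}\label{eq:real}
U\otimes\eta_++\overline U\otimes\eta_- ,
\end{equation}
and it can be written using $\Had$, $\CZ$ and $\mathrm{CCZ}$.

The gate $\widetilde\CZ=\Had^{\otimes2}\,\CZ\,\Had^{\otimes2}$ is diagonal in basis $X$, and direct multiplication shows that
\[
\Sigma:=\CZ\cdot\widetilde\CZ\cdot\CZ=\mathrm{SWAP}\cdot(\Had\otimes\Had).
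\]
Replace each $\Had$ by $\Sigma$ on its wire and a spare ancilla, and exchange the names of these two wires from then on. The spare stays unentangled. Finally, insert identity gates to meet the parity rule. This gives a program that implements \eqref{eq:real} exactly.

\subsection{Proofs of the reductions}

\begin{proof}[Proof of Proposition~\ref{prop:pspace}]
Take $Q_0,Q_1$ from Theorem~\ref{thm:ci}. On a no-instance, the minimax theorem gives a Hermitian $M_0$ with $\|M_0\|\le1$ and $\tr(M_0(Q_0(\xi_0)-Q_1(\xi_1)))\ge1.9$ for all $\xi_0,\xi_1$. Hence
\begin{equation}\label{eq:sep}
(-1)^\beta\,\tr(M_0Q_\beta(\xi))\ge0.9\qquad\text{for all }\beta\text{ and }\xi .
\end{equation}

Convert both circuits as in Section~\ref{sec:compile}, counting $\rg E$ as an output wire. On a yes-instance, the inputs $\xi_\beta\otimes\eta_+$ still give equal outputs. On a no-instance, \eqref{eq:sep} still holds with $M_0\otimes\eta_++\overline{M_0}\otimes\eta_-$ in place of $M_0$, by \eqref{eq:real}. We keep the names $Q_\beta,\xi_\beta,M_0$.

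Add an ancilla register $\rg O$ with as many wires as the output. Program $\beta$ has three phases.
\begin{enumerate}
\item Run the circuit of $Q_\beta$, padded so that its length and width do not depend on $\beta$.
\item For each $j$, apply $\Sigma$ to the $j$th output wire and the $j$th wire of $\rg O$, on a schedule independent of $\beta$. Say this phase ends at time $t_0$.
\item Apply identities until an odd time $T\ge10t_0$.
\end{enumerate}
Take $m$ copies of the clock and data. Let $\rg L_2$ consist of the copies of $\rg O$, and $\rg L_1$ of everything else. When $\rg B$ has value $\beta$, let $F_c$ evaluate $P_c^{\otimes m}$ for program $\beta$.

\textbf{Yes-instances.} Let $\rho_\beta$ be $m$ copies of the mixed history state of $\xi_\beta$. It passes both tests. In the first phase, $\rg O$ is all zero. At any later time, its state is obtained from $Q_\beta(\xi_\beta)$ by a channel independent of $\beta$. So the marginals on $\rg L_2$ agree.

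\textbf{No-instances.} Let $M_1$ be $M_0$ conjugated by Hadamard gates on all wires, acting on $\rg O$. At least nine tenths of the times satisfy $t\ge t_0$. By \eqref{eq:sep}, every history state of program $\beta$ has
\[
(-1)^\beta\langle M_1\rangle\ge0.9\cdot0.9-0.1=0.71 .
\]
Let $M$ be the average of $M_1$ over the $m$ copies. Given an admissible $\rho$, measure $\rg B$, and let $\eps_\beta$ be the sum of the two failure probabilities conditioned on the outcome $\beta$. Then $\mathbb E\,\eps_\beta\le2\eps_0$. Lemma~\ref{lem:amp} and concavity give
\[
\tr(\rho\,(Z_{\rg B}\otimes M))\ge0.71-\mathbb E\,2\sqrt{2\eps_\beta}\ge0.71-4\sqrt{\eps_0}>1/2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:qma}]
Use copies of the witness to reduce the error of the $\QMA$ verifier to $2^{-p}$. Convert it to a program whose gates end at an odd time $t_0$, followed by identities until $T+1$ is a power of two that is at least $10t_0$. By \eqref{eq:real}, the best acceptance probability is unchanged. Since $m=\poly(n,p)$, we can choose a polynomial $p$ with $m2^{-p}\le2^{-n}$.

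Let $h$ project onto the event that clock qubit $t_0$ is $1$ and the output wire rejects. It is diagonal in basis $Z$ because $t_0$ is odd. Put $m$ copies of the clock and data in $\rg L_1$, and ignore $\rg B$ and $\rg L_2$. Let $F_X$ evaluate $P_X^{\otimes m}$, and let $F_Z$ evaluate $(P_Z(I-h))^{\otimes m}$.

On a yes-instance, take $m$ history states of the amplified witness, with $\rg E$ in state $\eta_+$. They can be prepared in polynomial time and fail with probability at most $m2^{-p}$. On a no-instance, every history state has $\langle h\rangle\ge0.9\cdot\frac12$. By Lemma~\ref{lem:amp}, an admissible state would have $\tr(h\rho^{\rm av})\ge0.45-4\sqrt{\eps_0}>\eps_0$. But $\tr(h\rho^{\rm av})$ is at most the probability of failing test $Z$, a contradiction.
\end{proof}

\section{Restricted Quantum IOPs with Three Queries}\label{sec:protocol}

\begin{theorem}\label{thm:main}
$\PSPACE=\QIOP(5,\poly,3)=\QIOP^{\rm ad}(3,\poly,3)$. Both protocols have perfect completeness and are public-coin, with $O(\log n)$ coins in total. Every query measures one qubit in basis $Z$ or $X$, and the verifier has no private qubits.
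\end{theorem}

\begin{theorem}\label{thm:qma}
Every problem in $\QMA$ has protocols with the same parameters, except that the completeness is $1-2^{-n}$, in which the honest prover runs in quantum polynomial time given polynomially many copies of the witness.
\end{theorem}

\subsection{Verifier's strategy}

Fix a two-basis instance and a code as in Section~\ref{sec:prelim}. For $c\in\{Z,X\}$, let the circuit $C_c$ accept $w=(b,y_1,y_2,a_1,a_2)\in(\F_2^N)^5$ if and only if $b$ repeats a single bit $\beta$ and
\[
\sigma_c(y_1+a_1)=\sigma_c(y_2+a_2)=0,\qquad F_c\bigl(\beta,\ell_c(y_1+a_1),\ell_c(y_2+a_2)\bigr)=1 .
\]
Let $\Phi_c$ and $\kappa$ come from Theorem~\ref{thm:pcpp}, applied to $C_c$ with $\alpha=\delta/5$.

The protocol uses $N$-qubit registers $\rg A_i,\rg K_{i,Z},\rg K_{i,X}$ for $i=1,2$. Each of three challenges $Z,X,G$ selects two of the four key registers:
\[
\rg K[Z]=(\rg K_{1,Z},\rg K_{2,Z}),\qquad\rg K[X]=(\rg K_{1,X},\rg K_{2,X}),\qquad\rg K[G]=(\rg K_{2,Z},\rg K_{2,X}).
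\]

\begin{definition}[The verifier]\label{def:verifier}\leavevmode
\begin{enumerate}
\item Receive a qubit $\rg B$, the registers $\rg A_1,\rg A_2$ and the four key registers.
\item Send a uniformly random challenge $c\in\{Z,X,G\}$.
\item Receive a register $\rg C$ of $2N$ qubits.
\item With probability $1/2$, run the \emph{copy test}: pick a random position, measure it in both $\rg K[c]$ and $\rg C$ in the standard basis, and decide to accept if and only if the outcomes agree. In either case, send the coins and return all four key registers.
\item Receive a register $\rg W$. If the copy test was not run, decide as follows.
\begin{itemize}
\item \emph{Clause test}, for $c\in\{Z,X\}$. Pick a random clause of $\Phi_c(w,\pi)$, measure the qubits that hold its variables, and accept if and only if it is satisfied. The bits of $y_i$ are read from $\rg A_i$ in basis $c$. The other bits are read in the standard basis: every bit of $b$ from $\rg B$, the bits of $(a_1,a_2)$ from $\rg C$, and those of $\pi$ from $\rg W$.
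\item \emph{Guessing test}, for $c=G$. Measure $\rg B$ in basis $X$ and the first qubit $\rg W_1$ of $\rg W$ in basis $Z$. Accept if and only if the outcomes agree.
\end{itemize}
\end{enumerate}
In the \emph{adaptive version}, steps 3 and 4 are omitted. The verifier returns the two key registers outside $\rg K[c]$ together with $c$, and uses $\rg K[c]$ itself as $\rg C$.
\end{definition}

At most three qubits are measured in any execution. Each random choice is from a set of polynomial size. With $O(\log n)$ fair coins, every option can be given at least half its nominal probability, which changes only the constant in the soundness bound.

\subsection{Honest prover's strategy}

\begin{lemma}[Completeness]\label{lem:complete}
Let $\rho=\sum_\beta p_\beta\ket\beta\bra\beta_{\rg B}\otimes\rho_\beta$. There is a prover with the following properties, in both versions of the protocol.
\begin{enumerate}
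\item It always passes the copy test.
\item For $c\in\{Z,X\}$, it passes the clause test with at least the probability that $\rho$ passes test $c$, and it runs in polynomial time given $\rho$.
\item If $p_0=p_1$ and $\rho_0,\rho_1$ agree on $\rg L_2$, it always passes the guessing test.
\end{enumerate}
\end{lemma}

\begin{proof}
The prover starts from $\sum_\beta\sqrt{p_\beta}\ket\beta_{\rg B}\ket\beta_{\rg B'}\ket{\psi_\beta}$, where $\psi_\beta$ purifies $\rho_\beta$. It uses the purifying register only for challenge $G$. It encodes each $\rg L_i$ into $\rg A_i$, obtaining a state $\ket\psi$. It then prepares
\[
2^{-2N}\sum_a\Bigl(\bigotimes_{i=1,2}X(a_{i,Z})Z(a_{i,X})\Bigr)\ket\psi\otimes\ket a_{\rg K}\ket a_{\rg P},
\]
where $a$ ranges over all values of the four keys, $\rg K$ denotes the four key registers, and $\rg P$ is private.

On challenge $c$, it copies the two selected keys from $\rg P$ into $\rg C$ by CNOT gates. This passes the copy test. When key registers are returned, it resets them to zero using $\rg P$. In both versions, the selected keys now appear only in $\rg C$ and $\rg P$, and the other two keys only in $\rg P$.

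Suppose $c\in\{Z,X\}$, and let $c'$ be the other basis. The prover measures $\rg B'$ and the keys $a_{i,c}$ in the standard basis. It measures each key $a_{i,c'}$ in the Hadamard basis, with some outcome $z_i$. That key enters the pad through the factor $c(a_{i,c'})$, a Pauli operator of type $c$. The measurement replaces this factor by
\[
2^{-N}\sum_{v\in\F_2^N}(-1)^{v\cdot z_i}\,c(v),
\]
which is the projector onto outcome $z_i$ in basis $c$. The other factor of the pad is a known shift in that basis. So $\rg A_i$ is left in a basis-$c$ state $y_i$ that the prover knows.

The prover now knows the whole string $w$ held by the verifier. Its measurements do not change the distribution of $w$, so $(\beta,y_1+a_{1,c},y_2+a_{2,c})$ is distributed as a measurement of the unpadded state $\ket\psi$. Hence $C_c(w)=1$ with exactly the probability that $\rho$ passes test $c$. In that event the prover sends the $\pi$ of Theorem~\ref{thm:pcpp}.

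Suppose $c=G$ and the hypotheses of the third item hold. The joint state has the form $2^{-1/2}\sum_\beta\ket{\beta\beta}_{\rg{BB'}}\ket{\Psi_\beta}$. The verifier holds neither key of $\rg A_1$. So in the marginal of $\Psi_\beta$ on $\rg A_1\rg A_2\rg C$, the register $\rg A_1$ is maximally mixed and independent of the rest. The state of $\rg A_2\rg C$ is a fixed channel applied to the marginal of $\rho_\beta$ on $\rg L_2$. Thus $\Psi_0$ and $\Psi_1$ agree on $\rg A_1\rg A_2\rg C$, and the prover holds all their other registers. By Uhlmann's theorem it can map $\Psi_1$ to $\Psi_0$, controlled on $\rg B'$. This leaves an EPR pair in $\rg{BB'}$. The prover measures $\rg B'$ in basis $X$ and sends the outcome.
\end{proof}

\subsection{Soundness against an arbitrary prover}

\begin{lemma}[Extraction]\label{lem:extract}
Let $\tau$ be the state of a prover's first message, in either version of the protocol. Let $\rho$ be the state on $\rg B\rg L_1\rg L_2$ obtained by applying $\mathbb D$ to $(\rg A_i,\rg K_{i,Z},\rg K_{i,X})$ for $i=1,2$. Let $\eps\le1/2$ and $\theta=\eps(2/\delta+1/\kappa)$.
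\begin{enumerate}
\item Suppose that under challenges $Z$ and $X$, each test rejects with conditional probability at most $\eps$. Then $\rho$ fails each of test $Z$ and test $X$ with probability at most $\theta$.
\item Suppose that this also holds under challenge $G$. Then $\tr(\rho\,(Z_{\rg B}\otimes M))\le2\sqrt\eps+6\theta$ for every Hermitian $M$ on $\rg L_2$ with $\|M\|\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau_c$ be the joint state of the first message and $\rg C$ just after step 3, under challenge $c$. Nobody has acted on the first message, so its marginal is $\tau$ for every $c$. In the adaptive version, let $\tau_c=\tau$ and $\rg C=\rg K[c]$.

Measure $\rg K[c]$ and $\rg C$ in the standard basis in the state $\tau_c$, with outcomes $a,a'\in\F_2^{2N}$. The copy test rejects with probability $\mathbb E|a+a'|/(2N)$. By Markov's inequality,
\begin{equation}\label{eq:copy}
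\Pr\bigl[\,|a+a'|>\delta N\,\bigr]\le2\eps/\delta .
\end{equation}
In the adaptive version $a=a'$, so \eqref{eq:copy} holds as well.

\textbf{First claim.} Let $c\in\{Z,X\}$. In addition to the keys, measure $\rg B$ in the standard basis and each $\rg A_i$ in basis $c$, with outcomes $\beta$ and $y_i$. Put $w=(\beta^N,y_1,y_2,a_1',a_2')$.

When the clause test is run, the registers $\rg B\rg A_1\rg A_2\rg C$ have been untouched since step 3. The test is therefore equivalent to sampling $w$ with this distribution, sampling some $\pi$ correlated with it, and checking a random clause. By Theorem~\ref{thm:pcpp}, except with probability $\eps/\kappa$, the string $w$ is within distance $\delta N$ of a satisfying input $(b^*,y_1^*,y_2^*,a_1^*,a_2^*)$ of $C_c$.

With probability at least $1-\theta$, this holds together with $|a+a'|\le\delta N$. In that event $b^*=\beta^N$, because $\delta<1$. Also $z_i=y_i^*+a_i^*$ satisfies $\sigma_c(z_i)=0$ and $|y_i+a_i+z_i|\le2\delta N$. Lemma~\ref{lem:frame}(1) gives
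\[
\ell_c(y_i)+f_c(\sigma_c(y_i),a_i)=\ell_c(z_i),\qquad\text{and we know that}\quad F_c(\beta,\ell_c(z_1),\ell_c(z_2))=1 .
\]
By \eqref{eq:meas}, $\rho$ passes test $c$ with probability at least $1-\theta$.

Lemma~\ref{lem:frame}(1) also shows the following. Let $s_c$ be the basis-$c$ syndrome of $\rg A_2$ and $a_{2,c}$ the value of $\rg K_{2,c}$. Then
\begin{equation}\label{eq:close}
\Pr\bigl[(s_c,a_{2,c})\text{ is $c$-close}\bigr]\ge1-\theta .
\end{equation}
This is a property of $\tau$ alone, so it also holds in $\tau_G$.

\textbf{Second claim.} In $\tau_G$, the register $\rg C$ contains purported copies of both keys of $\rg A_2$. Let $\rho'$ be the state on $\rg B\rg L_2$ obtained by applying $\mathbb D$ to $(\rg A_2,\rg C)$.

The measurements of $s_Z$, $s_X$, the two keys and their two copies all commute. Perform them all. Given the outcomes, the decodings that define $\rho_{\rg B\rg L_2}$ and $\rho'$ differ only in their Pauli corrections. By \eqref{eq:copy}, \eqref{eq:close} and Lemma~\ref{lem:frame}(2), these corrections agree except with probability $2\theta+2\eps/\delta\le3\theta$. Therefore
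\[
\|\rho_{\rg B\rg L_2}-\rho'\|_1\le6\theta .
\]

When the guessing test is run, the verifier has kept $\rg B\rg A_2\rg C$ untouched. Apply $\mathbb D$ to $(\rg A_2,\rg C)$ just before the test. This gives a state on $\rg B\rg L_2\rg W_1$ that extends $\rho'$ and has $\langle X_{\rg B}\otimes Z_{\rg W_1}\rangle\ge1-2\eps$. If $M$ is a Hermitian unitary, then $Z_{\rg B}\otimes M$ anticommutes with $X_{\rg B}\otimes Z_{\rg W_1}$. By (F4),
\[
\tr(\rho'\,(Z_{\rg B}\otimes M))\le\sqrt{1-(1-2\eps)^2}\le2\sqrt\eps .
\]
Every Hermitian $M$ with $\|M\|\le1$ is a convex combination of Hermitian unitaries, so the claim follows.
\end{proof}

\subsection{Proofs of the main theorems}

Fix the constant $\eps>0$ for which $\theta=\eps_0$. Then $\eps\le\eps_0$, so $2\sqrt\eps+6\theta<1/2$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both qIOP classes lie in $\mathsf{QIP}=\PSPACE$ \cite{JJUW11}. Conversely, run the verifier of Definition~\ref{def:verifier} on the instance from Proposition~\ref{prop:pspace}.

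\textbf{Completeness.} By Proposition~\ref{prop:pspace}(1) and Lemma~\ref{lem:complete}, yes-instances are accepted with certainty.

\textbf{Soundness.} Suppose a no-instance is rejected with probability at most $\eps/6$. Each pair of a challenge and one of its tests occurs with probability at least $1/6$, so Lemma~\ref{lem:extract} applies. It gives an admissible $\rho$ with $\tr(\rho\,(Z_{\rg B}\otimes M))<1/2$ for every Hermitian $M$ with $\|M\|\le1$. This contradicts Proposition~\ref{prop:pspace}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qma}]
Use the instance from Proposition~\ref{prop:qma}, and draw $c$ from $\{Z,X\}$ only. Lemma~\ref{lem:complete} gives completeness and efficiency. If a no-instance were rejected with probability at most $\eps/4$, then Lemma~\ref{lem:extract}(1) would give an admissible state, and there is none.
\end{proof}

\begin{remark}[Smaller error and fewer queries]\label{rem:variants}
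The probability of passing all of several parallel copies of a quantum interactive proof is multiplicative \cite{KW00,Gut09}. So $O(t)$ copies give soundness error $2^{-t}$ with $O(t)$ queries and no additional messages.

Two queries suffice without perfect completeness. The gadget of \cite{GJS76} replaces a 3-clause by ten clauses of width at most two, using one new variable. The best value of that variable satisfies seven of them if the 3-clause holds, and at most six otherwise. Put the new variables in $\rg W$ and test one of the ten clauses at random. The gap shrinks by a factor of at most ten.

One query does not suffice for a verifier like ours unless $\mathsf P=\PSPACE$. With $O(\log n)$ public coins and one single-qubit measurement, the acceptance probability is a sum of polynomially many one-qubit terms, and each qubit can be optimized separately.
\end{remark}

\begin{remark}[Counting queries turn by turn]\label{rem:count}
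In the copy test, the measurement of $\rg C$ can be postponed to the last turn. Adding up the worst case of each turn then gives $1+3$ queries, or $1+2$ for the two-query variant. The adaptive version makes all its queries in one turn. So the equalities of classes in Theorem~\ref{thm:main} also hold under the count of \cite{SV26a}.
\end{remark}

\section{Limits of Strong Quantum IOPs}\label{sec:strong}

Throughout this section, a strong qIOP has $q=O(1)$ queries and $r=O(1)$ prover messages, each padded to $l$ qubits. Before the $t$th prover message, the verifier sends a classical string $J_{t-1}$, possibly empty. Write $J=(J_0,\dots,J_{r-1})$, and let $\omega$ be the best acceptance probability.

\begin{definition}
A strong verifier is
\begin{itemize}
\item \emph{diagonal} if its Kraus operators commute with $Z$ on every message qubit;
\item \emph{classically controlled} if it is a classical randomized algorithm that directs gates and measurements on the queried qubits and $O(\log n)$ private qubits;
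\item \emph{logarithmic} if each $J_t$ is a fresh uniformly random string and, given these strings, it acts unitarily on the message and a private register $\rg V$ of $O(\log n)$ qubits. Private coins and measurement records are purified inside $\rg V$, and the decision is read from $\rg V$.
\end{itemize}
\end{definition}

\subsection{The Gram matrices of a prover}

Let $\mathcal S$ be the set of $l$-qubit Pauli strings of weight at most $q$. For a diagonal verifier, keep only the strings made of $I$ and $Z$. Put $d=|\mathcal S|\le(3l+1)^q$.

Purify both parties. The branch of a verifier turn that produces a given classical string is an operator $\sum_{P\in\mathcal S}P\otimes V_P$, where $V_P$ acts on the verifier's private space. The prover's $t$th turn is an isometry $U_t$ that depends on $J_0,\dots,J_{t-1}$. Let $v_\emptyset$ be the prover's initial state, and define unit vectors
\[
v_{hP}=PU_tv_h\qquad(h\in\mathcal S^{t-1},\ P\in\mathcal S).
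\]
Let $\Gamma_t$ be the Gram matrix of $(v_h)_{h\in\mathcal S^t}$. It depends only on $J_0,\dots,J_{t-1}$. Its \emph{corner}, the submatrix on the indices $hI$, equals $\Gamma_{t-1}$.

The accepting branch with messages $J$ is $\sum_{h\in\mathcal S^r}v_h\otimes w_h$, where the vectors $w_h$ depend only on the verifier and $J$. Let $\Omega^J$ be their Gram matrix. Then
\begin{equation}\label{eq:gram}
\Pr[\text{accept}]=\sum_J\langle\Gamma_r^J,\Omega^J\rangle,\qquad\text{where }\langle\Gamma,\Omega\rangle=\sum_{h,h'}\Gamma[h,h']\,\Omega[h,h'].
\end{equation}
A prover that always sends halves of fresh EPR pairs has $\Gamma_r=I$, so $\sum_J\tr\,\Omega^J\le1$. Hence changing every $\Gamma_r^J$ by at most $\eta$ in operator norm changes \eqref{eq:gram} by at most $\eta$.

\subsection{Arbitrary verifiers}

\begin{theorem}\label{thm:ch}
$\SQIOP(O(1),\poly,O(1))\subseteq\CH$.
\end{theorem}

\begin{proof}
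Call a matrix $\Gamma$ indexed by $\mathcal S^t$ \emph{realizable} if some state $\rho$ on $\mathbb C^{d^{t-1}}\otimes(\mathbb C^2)^{\otimes l}$ satisfies
\[
\Gamma[hP,h'P']=d^{t-1}\,\tr\bigl(\rho\,(\ket h\bra{h'}\otimes PP')\bigr).
\]
Purifying $\rho$, this says that $\Gamma$ is the Gram matrix of $(Pu_h)$ for some vectors $u_h$ with $\sum_h\|u_h\|^2=d^{t-1}$. The matrices of an actual prover are realizable.

Measure the distance between matrices by the largest difference in the real or imaginary part of an entry. Let $\eta$ be an inverse polynomial with $1/\eta$ an integer. Given target expectations for polynomially many efficiently measurable observables, deciding whether some state matches them, with an inverse polynomial promise gap, is in $\QMA$ \cite{AR03}. Also $\QMA\subseteq\mathsf{PP}$ \cite{MW05}. So some language $\mathcal A\in\mathsf{PP}$ contains all matrices within $\eta$ of a realizable one, and none that are farther than $2\eta$ from every realizable one.

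Define
\[
\omega'=\sum_{J_0}\max_{\Gamma_1}\sum_{J_1}\max_{\Gamma_2}\cdots\sum_{J_{r-1}}\max_{\Gamma_r}\ \langle\Gamma_r,\Omega^J\rangle .
\]
Here $\Gamma_t$ ranges over the Hermitian matrices in $\mathcal A$ that have entries in $\eta(\mathbb Z+i\mathbb Z)$ and corner $\Gamma_{t-1}$, with $\Gamma_0=1$. An empty maximum is $0$. Rounding the entries of a prover's matrices towards zero shows that $\omega'\ge\omega-\poly(n)\,\eta$.

Conversely, we build a prover that follows the maximizers. Suppose its vectors $v_h$ have a Gram matrix within $\eta_{t-1}$ of $\Gamma_{t-1}$, where $\eta_0=0$. Choose vectors $u_h$ that realize a matrix within $2\eta$ of $\Gamma_t$. The Gram matrices of $(v_h)$ and $(u_h)$ are then within $\eta_{t-1}+2\eta$ of each other. Apply (F1) to the normalizations of $\sum_h\ket h\otimes v_h$ and $\sum_h\ket h\otimes u_h$. It gives an isometry $U_t$ with
\[
\|U_tv_h-u_h\|\le\poly(n)\sqrt{\eta_{t-1}+2\eta}\qquad\text{for all }h .
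\]
So we may take $\eta_t=\poly(n)\sqrt{\eta_{t-1}+2\eta}$. After an empty maximum the prover acts arbitrarily, which contributes a nonnegative amount. Since $r$ is constant, a small enough inverse polynomial $\eta$ gives $|\omega-\omega'|=o(1)$.

The entries of $\Omega^J$ are sums over paths of the verifier's circuits, so they can be computed to exponential precision with a $\#\mathsf P$ oracle. Each of the $2r$ sums and maxima ranges over strings of polynomial length and costs one further level of the counting hierarchy. Hence $\omega'$ can be approximated in $\CH$.
\end{proof}

\subsection{Diagonal verifiers}

\begin{theorem}\label{thm:am}
Suppose a problem has a strong qIOP with $O(1)$ messages, $O(1)$ queries, length $l$, and a diagonal, classically controlled verifier. Then it has an Arthur--Merlin protocol running in time $\poly(n,l)$. The problems with such qIOPs of polynomial length are exactly those in $\AM$.
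\end{theorem}

\begin{proof}
Put $D=d^{2r}$. A \emph{small prover} has the space $\mathbb C^D\otimes\mathbb C^D$. In each turn it chooses a unitary on this space and strings $y_1,\dots,y_D\in\{0,1\}^l$, depending on the classical messages so far. It applies the unitary and writes $y_j$ into the message, controlled on the first factor being $\ket j$. When the message comes back, it erases it in the same way. This works because the verifier is diagonal.

We show by induction on $t$ that any prover's matrices $\Gamma_t$ are attained by a small prover. Write $U_tv_h=\sum_y\ket y\otimes u_{h,y}$, where $y$ is the message. Let $G_y$ be the Gram matrix of $(u_{h,y})_h$, and define $\chi_y\in\{\pm1\}^{\mathcal S}$ by $\chi_y[P]=\bra yP\ket y$. Then
\[
\Gamma_t=\sum_yG_y\otimes\chi_y\chi_y^{\mathsf T}.
\]
Hermitian matrices of this order form a real vector space of dimension at most $D$. By Carath\'eodory's theorem for cones, there are strings $y_1,\dots,y_D$ and weights $\lambda_j\ge0$ with
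\[
\Gamma_t=\sum_{j=1}^D\lambda_jG_{y_j}\otimes\chi_{y_j}\chi_{y_j}^{\mathsf T}.
\]
Put $u'_h=\sum_j\ket j\otimes(\lambda_jG_{y_j})^{1/2}\ket h$. The Gram matrix of these vectors is the corner of $\Gamma_t$, namely $\Gamma_{t-1}$. By induction, the small prover's current vectors have this same Gram matrix, so a unitary maps them to the $u'_h$. This unitary and the strings $y_j$ produce exactly $\Gamma_t$. By \eqref{eq:gram}, small provers do as well as arbitrary ones.

Now let a classical prover send, in each turn, the strings $y_j$ and the unitary to exponential precision. A classical verifier rejects if the matrix is not unitary to that precision. Otherwise it simulates the small prover and the quantum verifier, in time $\poly(n,l)$, and sends the resulting string $J_t$. Up to exponentially small errors, every small prover can be described in this way, and every deterministic classical prover does no better than some small prover. We obtain a classical interactive proof with constantly many messages and a constant gap. By \cite{GS86,BM88}, it can be converted into an Arthur--Merlin protocol with polynomial overhead.

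For the converse, the verifier sends Arthur's coins. It receives a classical PCP for the statement that Merlin has an accepted reply, and checks it by standard-basis measurements.
\end{proof}

\subsection{Logarithmic verifiers}

The proof below is a penalized version of the usual semidefinite program for quantum interactive proofs \cite{KW00}.

\begin{theorem}\label{thm:ham}
Suppose a problem has a strong qIOP with $O(1)$ messages, $O(1)$ queries, polynomial length and a logarithmic verifier. Then there are constants $a>b$ and a polynomial-time map from $(x,\zeta,z)$, where $\zeta,z$ have polynomial length, to $O(\log n)$-local Hamiltonians $H$ with $\|H\|\le1$, such that the following holds with probability at least $0.99$ over $\zeta$.
\begin{enumerate}
\item If $x$ is a yes-instance, then $\lambda_{\max}(H)\ge a$ for every $z$.
\item If $x$ is a no-instance, then $\lambda_{\max}(H)\le b$ for some $z$.
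\end{enumerate}
In particular, if these two eigenvalue ranges can be distinguished in $\PH$, then the problem is in $\PH$.
\end{theorem}

\begin{proof}
The public coins form a tree whose nodes at depth $t$ are $u=(J_0,\dots,J_{t-1})$. At $u$, the verifier applies a unitary $V_u$ to $\rg V$ and the message $\rg M$. Put $\Lambda_u(\xi)=\tr_{\rg M}(V_u\xi V_u^\dagger)$.

The prover holds a purification of $\rg V$. If $\rg V$ is in state $\rho$, the prover can therefore produce any state $\xi$ on $\rg{VM}$ with $\tr_{\rg M}\xi=\rho$. So the best acceptance probability from $u$ is a function $g_u(\rho)$, and (F1) gives
\begin{equation}\label{eq:cont}
|g_u(\rho)-g_u(\rho')|\le\|\rho-\rho'\|_1^{1/2}.
\end{equation}

Starting at the root, use $\zeta$ to keep polynomially many random children of each kept node. The states of $\rg V$ have an $n^{-4}$-net of size $2^{\poly(n)}$. Apply Hoeffding's inequality, a union bound and \eqref{eq:cont}. With probability $0.99$, at every kept node and for every $\rho$, the average of $g_{u'}(\rho)$ over the kept children $u'$ is within $1/n$ of the average over all children. By backward induction, the value $\tilde\omega$ of the sampled game is within $r/n$ of $\omega$. The sampled tree has polynomial size, and its own value functions also satisfy \eqref{eq:cont}.

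Let $p_u$ be the probability of reaching a nonroot node $u$ of this tree, so that $\sum_up_u=r$. Assign an arbitrary state $\xi_u$ on $\rg{VM}$ to each such node. Let $\rho_u=\Lambda_{u^-}(\xi_{u^-})$, where $u^-$ is the parent of $u$; at depth one, let $\rho_u$ be the verifier's initial state. Put $\Delta_u=\rho_u-\tr_{\rg M}\xi_u$. Let $A(\xi)$ be the average over the leaves of the probability that $\Lambda_u(\xi_u)$ is accepted.

An optimal prover has all $\Delta_u=0$ and $A(\xi)=\tilde\omega$. For arbitrary $\xi$, applying \eqref{eq:cont} level by level gives $A(\xi)\le\tilde\omega+\sum_up_u\|\Delta_u\|_1^{1/2}$. Since $\sqrt s\le\mu s+1/(4\mu)$ for $\mu>0$,
\[
\tilde\omega\ \le\ \max_\xi\Bigl(A(\xi)-\mu\sum_up_u\|\Delta_u\|_1\Bigr)\ \le\ \tilde\omega+\frac r{4\mu}.
\]
By the minimax theorem, the middle expression equals
\[
\min_Y\max_\xi\Bigl(A(\xi)+\sum_up_u\tr(Y_u\Delta_u)\Bigr),
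\]
where $Y=(Y_u)$ ranges over families of Hermitian operators on $\rg V$ with $\|Y_u\|\le\mu$.

For fixed $Y$, the bracket is a sum of affine functions, one for each $\xi_u$. Its maximum is therefore the top eigenvalue of a Hamiltonian $H_Y$ that has a separate copy of $\rg{VM}$ for each node. We have $\|H_Y\|\le1+2r\mu$. Each $V_u$ is a combination of Pauli strings of weight at most $q$ on $\rg M$. So $H_Y$ has polynomially many terms, each acting on one copy of $\rg V$ and at most $2q$ other qubits.

Choose a constant $\mu\ge r/(\omega_{\rm yes}-\omega_{\rm no})$. Let $z$ describe $Y$ to exponential precision, with invalid descriptions read as $Y=0$, and output $H=H_Y/(2+2r\mu)$.
\end{proof}

\end{document}
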